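\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide,cite}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{\Large\bf $U_{e3}$ and the full lepton mixing matrix from the ratio of
neutrino mass-squared differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The texture-zero relations between $U_{e3}$ and
$\Delta m^2_{21}/\Delta m^2_{31}$ are excluded. The two-parameter Littlest
Seesaw gives the right $U_{e3}$, but its solar angle is now about $2.5\sigma$
too large. We derive an exact relation that generalizes the texture zero, and
use it to find a two-parameter neutrino mass matrix for which all mixing angles
are closed functions of this ratio. It gives $\sin^2\theta_{13}=0.0217$,
$\sin^2\theta_{12}=0.3066$, $\sin^2\theta_{23}=0.544$ and $\delta=\pi$. All
four values lie within $1.3\sigma$ of the NuFIT~7.0 (ATM-IC23) fit. We obtain
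the matrix in a seesaw model with binary icosahedral, $S_3$ and CP symmetry,
and solve its alignment conditions exactly.
\end{abstract}

\section{Introduction}

The first row of the lepton mixing matrix and both mass-squared differences are
now known at the percent level, mainly from JUNO \cite{JUNO} and Daya Bay
\cite{DB}. For the normal ordering, the global analysis NuFIT~7.0 \cite{NuFIT}
finds in its ATM-IC23 variant
\begin{equation}\label{data}
\begin{aligned}
\sin^2\theta_{13}&=0.02240^{+0.00052}_{-0.00057}\,, &
\Delta m^2_{21}&=7.451^{+0.071}_{-0.069}\times10^{-5}\ {\rm eV}^2,\\
\sin^2\theta_{12}&=0.3039^{+0.0054}_{-0.0055}\,, &
\Delta m^2_{31}&=(2.514\pm0.015)\times10^{-3}\ {\rm eV}^2 .
\end{aligned}
\end{equation}
If the lightest neutrino is massless, the remaining mass ratio is
\begin{equation}\label{rho}
\rho\equiv\frac{m_2}{m_3}=\sqrt{\frac{\Delta m^2_{21}}{\Delta m^2_{31}}}
=0.1722\pm0.0010\,.
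\end{equation}

Rodejohann, Tanimoto and Watanabe \cite{RTW} proposed that a flavor symmetry
ties $U_{e3}$ to $\rho$, much as the Cabibbo angle is tied to $m_d/m_s$
\cite{GST}. They combined $m_1=0$ with one texture zero (see also \cite{Xing}).
A vanishing $ee$ element gives $\tan^2\theta_{13}=\rho\sin^2\theta_{12}$, that
is $|U_{e3}|^2=0.050$. A vanishing $e\mu$ or $e\tau$ element gives
$|U_{e3}|^2\approx0.006$. Both are ruled out by Eq.~(\ref{data}). The earlier
relation $|U_{e3}|=\sqrt{2/3}\,\rho$ of Harrison and Scott \cite{HS} comes with
$\sin^2\theta_{12}>1/3$ and is ruled out as well.

The leading successor is King's Littlest Seesaw \cite{LS}. Its two-parameter
versions \cite{LS,NLS} determine the whole mixing matrix from $\rho$ and
reproduce $\theta_{13}$. However, they have $|U_{e1}|^2=2/3$ and therefore
$\sin^2\theta_{12}=0.318$, about $2.5\sigma$ above Eq.~(\ref{data}). The same
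holds for the model of Ref.~\cite{B1}. Other values of $|U_{e1}|$ have been
obtained from $A_5$ and from modular symmetries \cite{GLS,Shang,Hao}. Those
constructions have a third continuous parameter, a phase, so that $U_{e3}$ is
not a function of $\rho$ alone. A proportionality between $|U_{e3}|$ and
$m_2/m_3$ that matches the reactor angle has also been proposed in a level-four
modular setting \cite{B2}.

In this paper we keep the number of parameters at two and remove the conflict
with the solar angle. With the golden ratio $g=(1+\sqrt5)/2$, our main result is
\begin{equation}\label{main1}
|U_{e3}|^2=\frac14\left(1-\frac{1}{\sqrt3\,g}\right)
\left(1-\frac{\sqrt{1-3\rho+\rho^2}}{1-\rho}\right)=0.02165\pm0.00018\,,
\end{equation}
together with
\begin{equation}\label{main2}
\sin^2\theta_{12}=1-\frac{1}{2\cos^2\theta_{13}}
\left(1+\frac{1}{\sqrt3\,g}\right)=0.3066\pm0.0001
\end{equation}
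and
\begin{equation}\label{main3}
\theta_{23}=60^\circ-\arctan(\sin\theta_{13}\cot\theta_{12})=47.5^\circ,
\qquad \delta=\pi\,.
\end{equation}
No expansion in $\rho$ or $\theta_{13}$ is made, and the errors come from
Eq.~(\ref{rho}) only. We know of no earlier two-parameter mass matrix, derived
from a symmetry, that agrees this well with the present data.

The new ingredient is an alignment in the space of the right-handed neutrinos.
These are degenerate, and they couple along two fivefold axes of an
icosahedron. Any two such axes enclose the same angle. This fixed angle takes
over the role that the texture zero has in Ref.~\cite{RTW}.

Section~\ref{sec:general} derives Eqs.~(\ref{main1})--(\ref{main3}) from the
mass matrix and compares them with the data. Section~\ref{sec:model} gives the
model and its vacuum, and Section~\ref{sec:concl} concludes. The group theory
that we need is collected in the Appendix.

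\section{General Analysis}\label{sec:general}

We take the charged leptons to be diagonal and use the standard parametrization
of the mixing matrix $U$, whose columns we call $u_i$. For $m_1=0$,
\begin{equation}
m_\nu=U\,\diag(0,m_2,m_3)\,U^T=m_2\,u_2u_2^T+m_3\,u_3u_3^T .
\end{equation}
The plane spanned by $u_2$ and $u_3$ contains a unit vector $q$ with no
electron component. Let $p$ be the unit vector of the plane orthogonal to $q$.
Both are unique up to phases. We write
\begin{equation}\label{block}
m_\nu=m_{pp}\,pp^T+m_{pq}\,(pq^T+qp^T)+m_{qq}\,qq^T,\qquad
K\equiv\frac{4m_{pq}^2}{m_{pp}m_{qq}-m_{pq}^2}\,.
\end{equation}
The complex number $K$ does not depend on the phases of $p$ and $q$. (Ratios of
this kind, taken in the flavor basis, are known as renormalization group
invariants \cite{CK}.)

After rephasing $q$ we have
\begin{equation}\label{u23}
u_2=e^{i\beta_2}(\cos\psi\;p-\sin\psi\;q),\qquad
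u_3=e^{i\beta_3}(\sin\psi\;p+\cos\psi\;q),
\end{equation}
with $0\le\psi\le\pi/2$. Setting $|p_e|=\sin\vartheta$ gives the first row of
$U$ in the form of Ref.~\cite{FX},
\begin{equation}\label{row}
|U_{e1}|=\cos\vartheta,\qquad |U_{e2}|=\sin\vartheta\cos\psi,\qquad
|U_{e3}|=\sin\vartheta\sin\psi .
\end{equation}
In particular $\tan\psi=\tan\theta_{13}/\sin\theta_{12}$.

Let $\tilde\rho=\rho\,e^{i\alpha}$ with $\alpha=2(\beta_2-\beta_3)$. In units of
$m_3e^{2i\beta_3}$, Eq.~(\ref{u23}) gives
\[
m_{pp}=\sin^2\psi+\tilde\rho\cos^2\psi,\quad
m_{qq}=\cos^2\psi+\tilde\rho\sin^2\psi,\quad
m_{pq}=(1-\tilde\rho)\sin\psi\cos\psi,
\]
and $m_{pp}m_{qq}-m_{pq}^2=\tilde\rho$. Hence
$K=\sin^22\psi\,(1-\tilde\rho)^2/\tilde\rho$. With $R=\rho+1/\rho$ this means
\[
|K|=\sin^22\psi\,(R-2\cos\alpha),\qquad
{\rm Re}\,K=\sin^22\psi\,(R\cos\alpha-2).
\]
The phase $\alpha$ drops out of
$R|K|+2\,{\rm Re}\,K=(R^2-4)\sin^22\psi$, and we find
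\begin{equation}\label{master}
\sin^22\psi=\rho\;\frac{(1+\rho^2)\,|K|+2\rho\,{\rm Re}\,K}{(1-\rho^2)^2}\,.
\end{equation}
Every symmetry that fixes $K$ thus relates $\theta_{13}$, $\theta_{12}$ and
$\rho$, whatever the values of $\theta_{23}$ and $\delta$. The texture zero
$(m_\nu)_{ee}=0$ is the case $m_{pp}=0$, for which $K=-4$. Then
Eq.~(\ref{master}) is solved by $\tan^2\psi=\rho$, the relation of
Ref.~\cite{RTW}.

The data point to a different value. For real positive $K$ one has $\alpha=0$,
and Eqs.~(\ref{data}), (\ref{row}) and (\ref{master}) give
\begin{equation}\label{Kexp}
K=1.04\pm0.03\,,\qquad \cos2\vartheta=0.361\pm0.011\,.
\end{equation}
Both numbers can be read as angles. Suppose that degenerate right-handed
neutrinos couple to $p$ and $q$ through two real vectors enclosing an angle
$\Theta$. The seesaw formula gives $m_{pq}^2=m_{pp}m_{qq}\cos^2\Theta$, so
$K=4\cot^2\Theta$ for any lengths of the two vectors. Two fivefold axes of an
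icosahedron have $\cos^2\Theta=1/5$, and hence $K=1$. Similarly, two spin-$1/2$
states whose spin directions enclose an angle $2\vartheta$ have overlap
$\cos\vartheta$. A twofold and a threefold axis of the icosahedron can have
\begin{equation}\label{vartheta}
\cos2\vartheta=\frac{1}{\sqrt3\,g}=0.3568\,.
\end{equation}

We are led to the mass matrix
\begin{equation}\label{mnu}
m_\nu=m_a\,qq^T+m_b\,pp^T+\sqrt{\frac{m_am_b}{5}}\,(pq^T+qp^T),
\qquad m_a>m_b>0\,,
\end{equation}
where $\vartheta$ is given by Eq.~(\ref{vartheta}) and
\begin{equation}\label{pq}
q=\Big(0,\ \tfrac{\sqrt3}{2},\ \tfrac12\Big)^T,\qquad
p=\Big(\sin\vartheta,\ -\tfrac12\cos\vartheta,\
\tfrac{\sqrt3}{2}\cos\vartheta\Big)^T .
\end{equation}
The angle of $60^\circ$ in the $\mu\tau$ plane will come from $S_3$. The only
free parameters are $m_a$ and $m_b$. They are fixed by $m_2+m_3=m_a+m_b$ and
$m_2m_3=\frac45m_am_b$, which give $m_a=47.3$~meV and $m_b=11.4$~meV.

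The matrix (\ref{mnu}) is real and positive semidefinite. Its eigenvectors are
those of Eq.~(\ref{u23}) with $\beta_2=\beta_3=0$, and $0<\psi<\pi/4$ because
$m_{pq}>0$ and $m_a>m_b$. Since $K=1$, Eq.~(\ref{master}) becomes
\begin{equation}\label{sumrule}
\sin2\psi=\frac{\sqrt\rho}{1-\rho}\,,\qquad
\cos2\psi=\frac{\sqrt{1-3\rho+\rho^2}}{1-\rho}\,.
\end{equation}
The ratio of the two nonzero masses therefore cannot exceed $1/g^2=0.38$, which
excludes the inverted ordering.\footnote{For $\rho=3-2\sqrt2$, a value whose
agreement with the data was pointed out by Alikhanov \cite{Al},
Eq.~(\ref{sumrule}) gives exactly $\psi=\pi/12$. This angle is combined with
$|U_{e1}|^2=2/3$ in Ref.~\cite{B1}. We assume neither value.} Inserting
Eqs.~(\ref{vartheta}) and (\ref{sumrule}) into
\[
|U_{e3}|^2=\tfrac14(1-\cos2\vartheta)(1-\cos2\psi),\qquad
\cos^2\theta_{12}\cos^2\theta_{13}=\tfrac12(1+\cos2\vartheta)
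\]
proves Eqs.~(\ref{main1}) and (\ref{main2}). These two relations are unchanged
by any unitary rotation of the $\mu$ and $\tau$ flavors.

The atmospheric angle follows from $u_3$:
\[
\tan\theta_{23}=\frac{\sqrt3-\cos\vartheta\tan\psi}
{1+\sqrt3\cos\vartheta\tan\psi}\,,\qquad
\cos\vartheta\tan\psi=\frac{|U_{e1}U_{e3}|}{|U_{e2}|}
=\sin\theta_{13}\cot\theta_{12}\,.
\]
This is the first part of Eq.~(\ref{main3}). Since $U$ is real, $\delta$ is $0$
or $\pi$. The vector $u_1$ is orthogonal to $p$ and $q$, so
$|U_{\mu1}|=\frac12\sin\vartheta=0.2835$. In the standard parametrization
$|U_{\mu1}|=|s_{12}c_{23}+c_{12}s_{23}s_{13}e^{i\delta}|
=|0.3739+0.0904\,e^{i\delta}|$. Therefore $\delta=\pi$.

The Majorana phase is fixed by $\alpha=0$. The observables of the absolute mass
scale are
\begin{equation}
|m_{ee}|=m_2|U_{e2}|^2+m_3|U_{e3}|^2=3.7\ {\rm meV},\qquad
\sum_i m_i=58.8\ {\rm meV}.
\end{equation}

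\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}\hline\hline
 & $\sin^2\theta_{13}$ & $\sin^2\theta_{12}$ & $\sin^2\theta_{23}$ & $\delta$\\
\hline
Data \cite{NuFIT} & $0.02240^{+0.00052}_{-0.00057}$ &
$0.3039^{+0.0054}_{-0.0055}$ & $0.480^{+0.076}_{-0.015}$ &
$(207^{+24}_{-38})^\circ$\\
$(m_\nu)_{ee}=0$ \cite{RTW} & $0.050$ & input & free & free\\
Littlest Seesaw \cite{LS} & $0.0227$ & $0.318$ & $0.514$ & $273^\circ$\\
Eq.~(\ref{mnu}) & $0.02165$ & $0.3066$ & $0.544$ & $180^\circ$\\
\hline\hline
\end{tabular}
\caption{Predictions and data (normal ordering, ATM-IC23). The Littlest Seesaw
row is the two-parameter benchmark of Ref.~\cite{LS}. It has $m_2/m_3=0.172$,
in agreement with Eq.~(\ref{rho}).}
\label{tab:pred}
\end{table}

Table~\ref{tab:pred} compares the predictions with the data. We neglect
correlations and include the error on $\rho$. The pulls of Eq.~(\ref{mnu}) are
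then $-1.25\sigma$ for $\theta_{13}$ and $+0.5\sigma$ for $\theta_{12}$, and
their squares add up to $1.8$. In any model with $|U_{e1}|^2=2/3$ the solar
angle alone contributes between $6$ and $7$. Our values of $\theta_{23}$ and
$\delta$ are inside the quoted $1\sigma$ ranges.

The comparison depends somewhat on the data set. With only JUNO
($\rho=0.1716$, $\sin^2\theta_{12}=0.3036\pm0.0064$) and Daya Bay
($\sin^2\theta_{13}=0.02175\pm0.00063$), the two pulls are $-0.3\sigma$ and
$+0.5\sigma$. The second variant of Ref.~\cite{NuFIT} includes more atmospheric
data and has $\sin^2\theta_{23}=0.480^{+0.025}_{-0.015}$. Our $\theta_{23}$ is
outside this interval but inside the $3\sigma$ range $0.442$--$0.579$. The
other three comparisons hardly change.

We stress that the three geometric angles were chosen with the data in hand.
The icosahedron offers thirteen acute angles between its axes, which are listed
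in Appendix~\ref{app:A5}. Exactly one of them is within $2\sigma$ of each
number in Eq.~(\ref{Kexp}). The present agreement thus selects a model, and it
is not by itself strong evidence for the symmetry. The test lies in future
data, since nothing is left to adjust. JUNO expects a precision of $0.5\%$ on
$\sin^2\theta_{12}$ \cite{JUNOsens}, at which $0.3066$ and $0.318$ differ by
about seven standard deviations. Equation~(\ref{main3}) would be excluded by a
lower-octant $\theta_{23}$ or by CP violation in oscillations.

\section{Model Realization}\label{sec:model}

We now obtain Eq.~(\ref{mnu}) from a supersymmetric seesaw model with the
flavor group $A_5'\times S_3$ and CP symmetry. Here $A_5'$ is the double cover
of the icosahedral group $A_5$. For earlier uses of these two groups in flavor
physics see Refs.~\cite{ES1,ES2,HO}. The vacuum is aligned with driving fields
as in Ref.~\cite{AF}, and a phase is fixed by CP symmetry and an $F$-term as in
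Ref.~\cite{AKLS}.

\subsection{A Model for $K=1$ and $\cos2\vartheta=1/(\sqrt3\,g)$}

The leptons and the flavons transform as follows:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccc|cccccc}\hline\hline
 & $L$ & $\bar L$ & $N$ & $e^c,\mu^c$ & $\tau^c$ & $\phi_{a,b}$ &
$\xi_{\ell,\nu}$ & $\chi_{e,\ell,\nu}$ & $\eta_{\ell,\nu}$ & $X_a$ & $X_b$\\
\hline
$A_5'$ & $2'$ & $1$ & $3$ & $1$ & $1$ & $3$ & $3'$ & $2'$ & $1$ & $1$ & $1$\\
$S_3$ & $2$ & $1$ & $1$ & $1'$ & $1$ & $1$ & $1$ & $1$ & $2$ & $1$ & $1'$\\
\hline\hline
\end{tabular}
\end{center}
The field $L$ contains four lepton doublets. One of them will pair up with
$\bar L$, which has the opposite hypercharge. The triplet $N$ contains the
right-handed neutrinos. The flavons are gauge singlets, and the Higgs doublets
$H_{u,d}$ are flavor singlets. We define
\[
L[\chi,\eta]=L^i_A\,\chi_i\,\eta_A\,,\qquad \eta^\perp=(-\eta_2,\eta_1),
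\]
where $i$ is the $A_5'$ index and $A$ the $S_3$ index. Then $L[\chi,\eta]$ is
invariant, and $L[\chi,\eta^\perp]$ is a $1'$ of $S_3$. In units of the cutoff
$\Lambda$, the lepton superpotential is
\begin{align}\label{W}
W={}&y_a\,L[\chi_\nu,\eta_\nu]\,X_a\,(\phi_a\!\cdot\!N)H_u
+y_b\,L[\chi_\nu,\eta_\nu^\perp]\,X_b\,(\phi_b\!\cdot\!N)H_u
+\tfrac12M\,N\!\cdot\!N+h\,\bar L\,L[\chi_e,\eta_\nu]\nonumber\\
&+\big(y_e\,L[\chi_e,\eta_\nu^\perp]\,e^c
+y_\mu\,L[\chi_\ell,\eta_\ell^\perp]\,\mu^c
+y_\tau\,L[\chi_\ell,\eta_\ell]\,\tau^c\big)H_d\,.
\end{align}

Three further symmetries restrict $W$. The first is $U(1)_R$, with charge $1$
for leptons, $2$ for driving fields and $0$ for flavons and Higgs fields. The
second is CP. It acts by complex conjugation, combined with $i\sigma_2$ on the
spinor index, and makes $y_a$ and $y_b$ real. The third is an Abelian shaping
symmetry. It consists of all rephasings of the eleven flavon multiplets under
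which $X_a\phi_a$ and $X_b\phi_b$ acquire the same phase. The fields $N$ and
$H_{u,d}$ are neutral, and the charges of the other leptons are those that make
Eq.~(\ref{W}) invariant.

These symmetries fix the Yukawa couplings to all orders in the flavons. Two
flavon monomials have the same charges only if they differ by replacing factors
$X_a\phi_a$ with $X_b\phi_b$ or conversely. In Eq.~(\ref{W}) this only
interchanges the first two terms. The operator $\bar LH_dN$ would need a
negative power of $\chi_\nu$ and is absent. Each term has a unique contraction.
For the first two terms this holds because $2'\times2'=1+3'$ and
$3\times3=1+3+5$ have only the singlet in common.

In Section~\ref{sec:vac} we show that there is a vacuum with the following
properties. Hats denote unit vectors along the vacuum expectation values (VEVs).
\begin{enumerate}
\item[(i)] $\langle\phi_{a,b}\rangle=v_{a,b}\,\hat\phi_{a,b}$, with real
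$\hat\phi_{a,b}$ and $\hat\phi_a\cdot\hat\phi_b=1/\sqrt5$.
\item[(ii)] $\hat\chi_e$ and $\hat\chi_\ell$ are orthogonal, and
$\hat\chi_\nu=\cos\vartheta\,\hat\chi_\ell-\sin\vartheta\,\hat\chi_e$ with
$\vartheta$ as in Eq.~(\ref{vartheta}).
\item[(iii)] $\hat\eta_\ell=(1,0)$ and $\hat\eta_\nu=(1/2,\sqrt3/2)$.
\item[(iv)] $y_b\langle X_b\rangle v_b/(y_a\langle X_a\rangle v_a)$ is real and
negative.
\end{enumerate}
By (ii) and (iii), the four fields
\[
L_h=L[\hat\chi_e,\hat\eta_\nu],\quad L_e=L[\hat\chi_e,\hat\eta_\nu^\perp],\quad
L_\mu=L[\hat\chi_\ell,\hat\eta_\ell^\perp],\quad
L_\tau=L[\hat\chi_\ell,\hat\eta_\ell]
\]
are orthonormal. The doublet $L_h$ becomes heavy, and the equation of motion of
$\bar L$ sets it to zero in the low-energy superpotential. The second line of
Eq.~(\ref{W}) is diagonal in $L_e$, $L_\mu$ and $L_\tau$, so these form the
flavor basis. The combinations that couple to $N$ are
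\begin{align*}
L[\hat\chi_\nu,\hat\eta_\nu]&=
\cos\vartheta\,\big(\tfrac{\sqrt3}{2}L_\mu+\tfrac12L_\tau\big)
-\sin\vartheta\,L_h\ \to\ \cos\vartheta\sum_\beta q_\beta L_\beta\,,\\
L[\hat\chi_\nu,\hat\eta_\nu^\perp]&=
\cos\vartheta\,\big(\tfrac12L_\mu-\tfrac{\sqrt3}{2}L_\tau\big)
-\sin\vartheta\,L_e=-\sum_\beta p_\beta L_\beta\,,
\end{align*}
where $\beta=e,\mu,\tau$ and $p,q$ are the vectors of Eq.~(\ref{pq}). The Dirac
mass matrix is therefore
\begin{equation}
m_D=A\,q\,\hat\phi_a^T+B\,p\,\hat\phi_b^T,\qquad
\frac BA=-\frac{y_b\langle X_b\rangle v_b}
{y_a\langle X_a\rangle v_a\cos\vartheta}>0\,.
\end{equation}
The sizes and phases of $\langle\chi_\nu\rangle$ and $\langle\eta_\nu\rangle$
cancel in $B/A$. By (i), the seesaw formula gives
\begin{equation}
m_\nu=-\frac{m_Dm_D^T}{M}
=-\frac1M\Big[A^2\,qq^T+B^2\,pp^T+\frac{AB}{\sqrt5}\,(pq^T+qp^T)\Big].
\end{equation}
Up to an unphysical overall phase this is Eq.~(\ref{mnu}), with
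$m_a=|A^2/M|$ and $m_b=|B^2/M|$. We take $|A|>|B|$.

\subsection{Vacuum Alignment}\label{sec:vac}

Each driving field is given the representation and charges that make its term
in the following superpotential invariant:
\begin{align}\label{Wd}
W_d={}&\sum_{j=a,b}D_j\cdot(\phi_j^3)_4
+\sum_{j=\ell,\nu}\Big[D'_j\cdot\big(\xi_j\times\nabla I_6(\xi_j)\big)
+D''_j\,(\eta_j^3)_{1'}\Big]\nonumber\\
&+E_e\,\xi_\ell\cdot(\chi_e^2)_{3'}+E_\ell\,\xi_\ell\cdot(\chi_\ell^2)_{3'}
+E_\nu\,\xi_\nu\cdot(\chi_\nu^2)_{3'}\nonumber\\
&+S\,\big(\kappa_aX_a^2\,\phi_a\!\cdot\!\phi_a
-\kappa_bX_b^2\,\phi_b\!\cdot\!\phi_b\big).
\end{align}
Here $I_6$ is the sextic invariant of the icosahedron. The couplings
$\kappa_{a,b}$ are real by CP, and we take them to be positive. The other
couplings play no role and are not shown. By the charge argument above, the
only further candidate is $S\,X_aX_b\,\phi_a\cdot\phi_b$, and $S_3$ forbids it.
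All contractions are unique by the decompositions in the Appendix.

For vanishing driving fields the $F$-terms of the flavons vanish. The $F$-terms
of the driving fields require each flavon polynomial in Eq.~(\ref{Wd}) to be
zero. We consider the solutions in which all flavons are nonzero.

(i) The equation $(\phi^3)_4=0$ holds exactly on the six fivefold axes
(Appendix~\ref{app:A5}). Whenever $\phi_a$ and $\phi_b$ lie on different axes,
we have $\hat\phi_a\cdot\hat\phi_b=\pm1/\sqrt5$. The sign can be absorbed into
$v_b$. Equal axes would leave two neutrinos massless.

(ii) The equation $\xi\times\nabla I_6=0$ holds exactly on the 31 rotation axes
(Appendix~\ref{app:A5}). Next, $\xi\cdot(\chi^2)_{3'}$ is proportional to the
determinant of the two spinors $\chi$ and $(\xi\cdot\sigma)\chi$. It vanishes
if and only if the spin of $\chi$ is parallel or antiparallel to the axis of
$\xi$. We choose $\xi_\ell$ and $\xi_\nu$ along the twofold and threefold axes
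\[
n_\ell=(0,1,0),\qquad n_\nu=(g,\,1/g,\,0)/\sqrt3\,,
\]
and the spins of $\chi_\ell$, $\chi_e$, $\chi_\nu$ along $n_\ell$, $-n_\ell$,
$n_\nu$. Then $\hat\chi_e$ is orthogonal to $\hat\chi_\ell$, and
$|\hat\chi_\ell^\dagger\hat\chi_\nu|^2=(1+n_\ell\cdot n_\nu)/2=\cos^2\vartheta$.
A choice of phases for the unit spinors gives the stated form.

(iii) The equation $(\eta^3)_{1'}=0$ holds exactly on three real lines at
$60^\circ$ to each other (Appendix~\ref{app:S3}). We choose different lines for
$\eta_\ell$ and $\eta_\nu$.

(iv) The $F$-term of $S$ gives
$\langle X_b\rangle v_b/(\langle X_a\rangle v_a)=\pm\sqrt{\kappa_a/\kappa_b}$.
Since $y_b/y_a$ is real, one of the two signs has the required property.

The alignments thus form a finite set, and none of them depends on a coupling.
Two assumptions about the vacuum remain. We have selected one of finitely many
degenerate branches. We also assume that supersymmetry breaking fixes the
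remaining flat directions, which are sizes and phases of VEVs, at nonzero
values. They affect only overall mass scales and the charged lepton masses,
whose hierarchy the model does not explain.

Equations~(\ref{main1})--(\ref{main3}) are tree-level results of the seesaw
formula with canonical kinetic terms. A Weinberg operator generated at the
cutoff changes them at relative order $M/\Lambda$, which we take to be
negligible. For our hierarchical spectrum, running changes the angles by amounts
of order $10^{-5}(1+\tan^2\beta)$ \cite{RG}, well below the errors for moderate
$\tan\beta=\langle H_u\rangle/\langle H_d\rangle$. Flavon-dependent kinetic
terms of $L$ are of order $({\rm VEV}/\Lambda)^2$. The tau mass suggests ratios
of about $0.1$ for $\chi_\ell$ and $\eta_\ell$, so coefficients of order one
could give shifts comparable to the present errors. As is usual in flavon
models, we assume that these terms are small.

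\section{Summary and Conclusions}\label{sec:concl}

For a massless lightest neutrino, the link between $U_{e3}$, $\theta_{12}$ and
the ratio of mass-squared differences is controlled by one invariant $K$,
through the exact relation (\ref{master}). The texture zero $(m_\nu)_{ee}=0$
has $K=-4$ and is excluded. The value $K=1$ agrees with the data, and it arises
when degenerate right-handed neutrinos couple along two fivefold axes of an
icosahedron.

We have built this mechanism into a model in which two masses determine all
light-neutrino observables. It has one continuous parameter fewer than the
modular Littlest Seesaw models. Compared with the two-parameter Littlest
Seesaw, it lowers the sum of the squared pulls of $\theta_{12}$ and
$\theta_{13}$ from more than $6$ to $1.8$. The price is a large flavon sector
and a discrete choice of vacuum. The predictions $\sin^2\theta_{12}=0.3066$,
$\sin^2\theta_{23}=0.544$ and $\delta=\pi$ will be tested by JUNO, DUNE and
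Hyper-Kamiokande.

\appendix
\section{Group Details}

\subsection{The group $A_5'$}\label{app:A5}

The representations and their products can be found in Refs.~\cite{ES1,ES2}.
We use
\begin{gather*}
2'\times2'=1+3',\qquad 3\times3=1+3+5,\qquad {\rm Sym}^2\,2'=3',\\
{\rm Sym}^3\,3=3+3'+4,\qquad {\rm Sym}^6\,3'=1+1+3'+4+4+5+5+5 .
\end{gather*}
On each of $3$ and $3'$ the group acts as the rotation group of an icosahedron.
In each space we choose coordinates $(x,y,z)$ in which the fivefold axes are
\begin{equation}\label{axes}
(1,\pm g,0),\qquad (0,1,\pm g),\qquad (\pm g,0,1).
\end{equation}
These vectors have squared length $1+g^2=\sqrt5\,g$ and mutual scalar products
$\pm g$. Any two of them therefore have $\cos^2\Theta=1/5$. The nonzero values
of $|\cos\Theta|$ for two distinct axes of given orders are
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$2$--$2$: & $0.309,\ 0.5,\ 0.809$ & $3$--$3$: & $0.333,\ 0.745$\\
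$2$--$3$: & $0.357,\ 0.577,\ 0.934$ & $3$--$5$: & $0.188,\ 0.795$\\
$2$--$5$: & $0.526,\ 0.851$ & $5$--$5$: & $0.447$
\end{tabular}
\end{center}
For comparison, the value of $K$ in Eq.~(\ref{Kexp}) corresponds to
$\cos\Theta=0.454\pm0.005$.

The two facts used in Section~\ref{sec:vac} belong to the classical geometry of
the icosahedron \cite{Klein}. We include proofs that are valid for complex
fields.

\medskip\noindent
{\it Zeros of $(\phi^3)_4$.} The representation $4$ has no nonzero vector that
is invariant under a fivefold rotation. Hence $(\phi^3)_4$ vanishes on the six
axes (\ref{axes}). No three of these are coplanar, because their normalized
Gram determinant is $\frac25\pm\frac{2}{5\sqrt5}\neq0$. For each axis there is
thus a product of three linear forms that vanishes on the other five but not on
it. The cubics vanishing on all six axes therefore form a space of dimension
$10-6=4$, which must be the span of the components of $(\phi^3)_4$. A basis is
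\[
xyz,\quad x(x^2-g^{-2}y^2-g^2z^2),\quad y(y^2-g^{-2}z^2-g^2x^2),\quad
z(z^2-g^{-2}x^2-g^2y^2).
\]
At a common zero one coordinate vanishes, and by cyclic symmetry we may take
$z=0$. The remaining equations are $x(g^2x^2-y^2)=y(g^2x^2-y^2)=0$. Their
nonzero solutions have $y=\pm gx$, so they lie on the fivefold axes.

\medskip\noindent
{\it Zeros of $\xi\times\nabla I_6$.} We take for $I_6$ the product of the six
linear forms defined by Eq.~(\ref{axes}),
\[
I_6=(x^2-g^2y^2)(y^2-g^2z^2)(z^2-g^2x^2).
\]
The basic invariants of the icosahedral reflection group are $I_2=\xi\cdot\xi$,
$I_6$ and one invariant of degree ten. Their Jacobian is a nonzero multiple of
the product of the linear forms of the fifteen mirror planes
\cite[Section~3.13]{Hum}. If $\xi\times\nabla I_6=0$, then $\nabla I_2$ and
$\nabla I_6$ are linearly dependent. The Jacobian vanishes, so $\xi$ lies in a
mirror plane. All mirror planes are equivalent to $z=0$. There
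$\partial_zI_6=0$ and
\[
\xi\times\nabla I_6=\big(0,\ 0,\ -2xy\,(g^2x^2-y^2)(x^2-g^4y^2)\big).
\]
The zeros are the twofold axes $(1,0,0)$ and $(0,1,0)$, the fivefold axes
$(1,\pm g,0)$ and the threefold axes $(g,\pm1/g,0)$. Their images under the
group are the $15+6+10$ rotation axes.

\subsection{The group $S_3$}\label{app:S3}

We use the real doublet generated by a rotation through $120^\circ$ and the
reflection $\diag(1,-1)$. The singlet $1'$ is its determinant. In
$2\times2=1+1'+2$ the singlets are $\zeta\cdot\eta$ and $\zeta\cdot\eta^\perp$.
Furthermore ${\rm Sym}^3\,2=1+1'+2$, with
\[
(\eta^3)_{1'}=\eta_2\,(3\eta_1^2-\eta_2^2).
\]
This vanishes exactly for $\eta$ proportional to $(1,0)$ or $(1,\pm\sqrt3)$.

\end{document}
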